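\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[letterpaper,margin=1in]{geometry}
\parskip\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\TF}{\mathsf{TF}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\bz}{\boldsymbol{0}}
\newcommand{\bn}{\boldsymbol{n}}

\title[Geodesic trees and midpoint problems]{Geodesic trees and midpoint problems in last passage percolation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For exponential last passage percolation on $\Z^2$, Bal\'azs, Basu and Bhattacharjee found the tails of the depth and the volume of a backward sub-tree of the geodesic tree, the order of the probability that a semi-infinite geodesic visits a given vertex, and, up to a logarithm, the probability that two geodesics in different directions both visit it. We give a short proof of all three theorems, using only the law of the Busemann functions in one and two directions. The upper bounds come from a random walk estimate showing that geodesics rarely cross a line at distinct nearby points. The lower bounds for visiting a vertex come from fixed points of a monotone map. No random matrix estimate, barrier construction or correlation inequality is needed.
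\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In exponential last passage percolation on $\Z^2$, the semi-infinite geodesics with a fixed non-axial direction are almost surely unique and merge into a tree \cite{FP05,Cou11}. Bal\'azs, Basu and Bhattacharjee \cite{BBB} proved three theorems about this geometry. The first gives the tails of the depth and the volume of the part of the tree behind a vertex. The second and third give the probability that a prescribed vertex is visited by one geodesic, or by two geodesics with different directions. Here we reprove all three by a more elementary method.

The proofs in \cite{BBB} rest on the random matrix estimates of \cite{LR10}, as developed in \cite{BSS14,BGZ21}. Their upper bounds go through the tail estimate of Basu, Hoffman and Sly \cite{BHS22} for the number of disjoint geodesics across a parallelogram. Their lower bounds for visiting a vertex follow Basu and Bhatia \cite{BB21}: barriers of low weight are built around a geodesic, and an FKG conditioning argument forces its neighbours to merge with it. For semi-infinite geodesics this step is given as a sketch. By Pimentel's duality \cite{Pim16}, the depth tail also follows from the coalescence estimate of \cite{BSS19}, which again relies on integrable probability.

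A different approach, due to Bal\'azs, Busani and Sepp\"al\"ainen \cite{BBS20}, compares passage times with random walks made of Busemann increments. The comparison can fail, and making its failure negligible costs a logarithmic factor. This loss appears in the coalescence bound of Sepp\"al\"ainen and Shen \cite{SS20}, and in the recent midpoint bound for geometric weights in \cite{AHT26}. We follow this approach, but apply the comparison separately at each dyadic scale, which removes the loss. The resulting estimate is also what allows us to dispense with barriers.

\subsection{Statement of main results}
Let $(\tau_v)_{v\in\Z^2}$ be i.i.d.\ $\Exp(1)$ weights, where $\Exp(\lambda)$ has rate $\lambda$. For $u\le v$, let $T_{u,v}$ be the largest total weight of an up-right path from $u$ to $v$, both ends included. The almost surely unique maximiser is the geodesic $\Gamma_{u,v}$. For $\alpha\in(0,\frac\pi2)$, let $\Gamma_u^\alpha$ be the semi-infinite geodesic from $u$ whose asymptotic direction has polar angle $\alpha$.

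\paragraph{\textbf{Notations}}
We write $v=(v_1,v_2)$, $\phi(v)=v_1+v_2$ and $\bn=(n,n)$. We put $\bn_k=(n-kn^{2/3},n+kn^{2/3})$ and let $\alpha_k$ be its polar angle. The point with polar angle $\alpha$ on the line $\phi=2n$ is $n_\alpha$. These points are rounded to the lattice when they serve as ends of paths. The backward sub-tree at the origin, its depth and its volume are
\[
\mathcal T^\alpha=\{u:\bz\in\Gamma_u^\alpha\},\qquad D^\alpha=\sup\{-\phi(u):u\in\mathcal T^\alpha\},\qquad N^\alpha=|\mathcal T^\alpha|.
\]

The following are Theorems 1.1, 1.3 and 1.4 of \cite{BBB}. In each, $\epsilon>0$ is arbitrary, $n\ge n_0$, and $C,c,n_0$ are positive constants depending only on $\epsilon$.

\begin{theorem}\label{t:tree}
For all $\alpha\in(\epsilon,\frac\pi2-\epsilon)$,
\begin{enumerate}[label=(\roman*),font=\normalfont]
\item $cn^{-2/3}\le\P(D^\alpha\ge n)\le Cn^{-2/3}$,
\item $cn^{-2/5}\le\P(N^\alpha\ge n)\le Cn^{-2/5}$.
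\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:one}
For all $\alpha\in(\epsilon,\frac\pi2-\epsilon)$, we have $cn^{-2/3}\le\P(\bz\in\Gamma^\alpha_{-n_\alpha})\le Cn^{-2/3}$.
\end{theorem}

\begin{theorem}\label{t:two}
For all $k$ with $\epsilon\le|k|n^{-1/3}\le1-\epsilon$,
\begin{enumerate}[label=(\roman*),font=\normalfont]
\item $cn^{-4/3}\le\P(\bz\in\Gamma_{-\bn,\bn}\cap\Gamma_{-\bn_k,\bn_k})\le Cn^{-4/3}\log n$,
\item $cn^{-4/3}\le\P(\bz\in\Gamma^{\alpha_0}_{-\bn}\cap\Gamma^{\alpha_k}_{-\bn_k})\le Cn^{-4/3}\log n$.
\end{enumerate}
\end{theorem}

The condition on $k$ is the one written $k\sim n^{1/3}$ in \cite{BBB}, with its lower constant absorbed into $\epsilon$. That paper also has an auxiliary upper bound for smaller $k$, which we do not treat.

\subsection{Outline of the proofs}
Throughout, $n$ is large and
\[
w=n^{2/3}.
\]
Constants may depend on $\epsilon\in(0,1)$ and on other quantities declared to be fixed. Since $\epsilon$ is arbitrary, we freely apply a statement with a smaller value of it.

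We record a direction by $\theta=\cot\alpha\in[\epsilon,1/\epsilon]$, and call $R_u^\theta:=\Gamma_u^\alpha$ the \emph{$\theta$-ray} from $u$. The horizontal offset of a point $z$ is $d(z)=z_1-\theta z_2$. \emph{Row} $y$ is $\Z\times\{y\}$, and $\pi(y)$ is the abscissa at which an up-right path $\pi$ enters row $y$. By uniqueness, geodesics are \emph{ordered}. If one geodesic has a vertex weakly to the left of a vertex of another in each of two rows, then it stays weakly to the left between these rows. For two $\theta$-rays, the condition in the lower row suffices.

Finite and semi-infinite geodesics are treated together. Take a lattice point $p=(p_1,m)\in[\epsilon n,2n]^2$ with $|d(p)|\le1/\epsilon$. A \emph{family} with direction $\theta$ is one of the two collections
\[
\gamma_v=\Gamma_{v-p,v+p}\quad(v\in\Z^2)\qquad\text{or}\qquad\gamma_v=R^\theta_{v-p}\quad(v\in\Z^2).
\]
Theorem \ref{t:one} concerns $\P(\bz\in\gamma_{\bz})$ for one family. Theorem \ref{t:two} concerns $\P(\bz\in\gamma^1_{\bz}\cap\gamma^2_{\bz})$ for two families with $|\theta_1-\theta_2|\ge\epsilon$. As in \cite{BHS22,BBB}, translation invariance reduces these questions to counting the vertices $v$ with $v\in\gamma_v$.

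\subsubsection{Upper bounds}
We first need the usual control of transversal fluctuations. Let $\TF_r$ be the event that, in the strip $|z_2|\le3n$, the following paths satisfy $|d|\le3rw$ throughout: all geodesics whose two ends lie in the strip and satisfy $|d|\le rw$, and all $\theta$-rays starting from such a point.

\begin{proposition}\label{p:tf}
For $1\le r\le n^{1/3}$, we have $\P(\TF_r^c)\le Ce^{-cr^3}$.
\end{proposition}

For $m\in[\epsilon n,2n]$ and $y\in\Z$, consider all geodesics from row $y-m$ to row $y+m$ whose ends satisfy $|d|\le rw$. Let $\X_r=\X_r(\theta,m,y)$ be the set of abscissas in $[\theta y-rw,\theta y+rw]$ at which they enter row $y$. This set depends only on the weights in the rectangle
\begin{equation}\label{e:rect}
[\theta(y-m)-rw,\ \theta(y+m)+rw]\times[y-m,\ y+m].
\end{equation}
Our main estimate says that its points are few and far apart. Put $q=17/16$.

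\begin{proposition}\label{p:sep}
For $1\le r\le n^{1/4}$ and $\ell\ge1$,
\begin{enumerate}[label=(\roman*),font=\normalfont]
\item $\P(\X_r\text{ has two distinct points within distance }\ell)\le Cr^6(\ell/w)^{1/8}$,
\item $\big\||\X_r|\big\|_q\le Cr^7$.
\end{enumerate}
\end{proposition}

If an interval of length $\ell$ contains two points of $\X_r$, three things must happen. A random walk stays low to the left of the interval, another stays low to its right, and the Busemann increments in two nearby directions disagree inside it. Each has probability about $(\ell/w)^{1/2}$, and the three use independent variables. The first two are the events of \cite{BBS20}, and the third is the event studied in \cite{BBS21}. The independence is an instance of Shen's theorem \cite{She23}. The new step is to use all three at once, which gives an exponent larger than $1$ and hence a bound that is summable over dyadic $\ell$.

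Theorem \ref{t:tree} then follows from first moments. For the upper bound in Theorem \ref{t:two} we count geodesics far from their crossing point, where the counts are exactly independent.

\subsubsection{Lower bounds}
For a family, define
\[
f(x)=\gamma_{(x,0)}(0),\qquad x\in\Z.
\]
The map $f$ is nondecreasing, and $f(x)-x$ is stationary. If $f$ moves some point to the right and a later point to the left, it has a fixed point in between. Alberts, Basu, Groathouse and Shen \cite[Section 4]{ABGS25} used this observation at the large deviation scale, where polynomial losses are harmless. We show that it works on the scale $w$.

\begin{proposition}\label{p:sign}
For every $\eta>0$ there are $L,s>0$ such that, for large $n$, with probability at least $1-\eta$ there are integers $-Lw\le x_1<x_2\le Lw$ with $f(x_1)\ge x_1+sw$ and $f(x_2)\le x_2-sw$.
\end{proposition}

This gives the lower bound in Theorem \ref{t:one}. Proposition \ref{p:sep}(i) then lets us extend a fixed point to a whole path.

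\begin{proposition}\label{p:path}
For every $\eta>0$ there is $L$ such that, for every fixed $M\ge1$ and large $n$, with probability at least $1-\eta$ there is an up-right path from row $-\lceil Mw\rceil$ to row $\lceil Mw\rceil$ all of whose vertices $v$ satisfy $|d(v)|\le Lw$ and $v\in\gamma_v$.
\end{proposition}

Two such paths with different directions must cross, and this gives the lower bound in Theorem \ref{t:two}.

\subsubsection{Busemann functions}
Besides the existence and uniqueness of rays, we quote only the following facts about the model. Put $\rho(\theta)=\sqrt\theta/(1+\sqrt\theta)$.

\begin{enumerate}[label=(B\arabic*),leftmargin=*]
\item For fixed $\theta$, almost surely $B^\theta(u,v)=\lim(T_{u,z}-T_{v,z})$ exists as $z\to\infty$ in direction $(\theta,1)$. We have $\tau_u=\min_{i=1,2}B^\theta(u,u+e_i)$, and rays follow the unique minimising edges. Hence the weight of a path from $u$ to $v$, not counting $v$, is at most $B^\theta(u,v)$, with equality exactly when the path is an initial piece of $R_u^\theta$.

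\item The increments $B^\theta(u,u+e_i)$ on the edges of a down-right path are independent. Horizontal increments are $\Exp(\rho(\theta))$ and vertical ones are $\Exp(1-\rho(\theta))$.

\item Let $\theta_-<\theta_+$, $\lambda=\rho(\theta_-)$ and $\mu=\rho(\theta_+)$. The sequences
\[
a_k=B^{\theta_+}((k-1,0),(k,0)),\qquad A_k=B^{\theta_-}((k-1,0),(k,0))
\]
are distributed as the service and inter-departure times of a stationary $M/M/1$ queue run from right to left. That is, they can be realised so that
\[
A_k=a_k+(I_k-J_{k+1})^+,\qquad J_k=a_k+(J_{k+1}-I_k)^+,
\]
where $a_k\sim\Exp(\mu)$ and $I_k\sim\Exp(\lambda)$ are all independent, and $J_k$ is a function of $(a_j,I_j)_{j\ge k}$. Moreover $J_k\sim\Exp(\mu-\lambda)$ is independent of $(A_j)_{j\ge k}$.
\end{enumerate}
For (B1) and (B2), see \cite{Sep18} or \cite[Section 2]{FS20}. Fact (B3) is the two-direction case of Theorem 3.2 of Fan and Sepp\"al\"ainen \cite{FS20}, together with Burke's theorem \cite[Lemma B.2]{FS20}. That paper uses the opposite orientation of the plane. By definition, $B^\theta(u,v)$ depends only on the weights at vertices $z$ with $z\ge u$ or $z\ge v$.

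\paragraph{\textbf{Organisation of this paper}}
Section \ref{s:tree} proves Propositions \ref{p:tf} and \ref{p:sep}, Theorem \ref{t:tree} and the upper bound in Theorem \ref{t:one}. Section \ref{s:up} proves the upper bounds in Theorem \ref{t:two}. The remaining lower bounds are in Sections \ref{s:low1} and \ref{s:low2}.

\section{Tails of the depth and the volume}\label{s:tree}

\subsection{Proof of Proposition \ref{p:tf}}
This subsection contains no new ideas, and is included to keep the paper self-contained. Step 1 below is the argument of Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS23}, based on an identity of Rains. Step 2 is standard chaining, as in \cite{BSS14}.

\begin{lemma}\label{l:ray}
For $y\ge1$ and $0<h\le y$,
\[
\P\Big(\max_{0\le t\le y}|R^\theta_{\bz}(t)-\theta t|\ge h\Big)\le Ce^{-ch^3/y^2}.
\]
\end{lemma}

\begin{proof}
Write $R=R_{\bz}^\theta$ and $\rho=\rho(\theta)$.

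\emph{Step 1: one row.} Fix an integer $x\ge1$ and $a,b\in(0,1)$. In the rectangle $[0,x]\times[0,y]$, replace the weights on the top side by independent $\Exp(a)$ variables, those on the right side by independent $\Exp(1-b)$ variables, and the weight at $(x,y)$ by $0$. Couple all values of $a,b$ by scaling. Let $G^{a,b}$ be the passage time from $\bz$ to $(x,y)$.

When $a=b$, we may take the new weights to be the Busemann increments of the direction with parameter $b$. By (B1), $G^{b,b}$ is then the Busemann function from $\bz$ to $(x,y)$, and the optimal path follows the ray until it meets the top or right side. Subtracting the top weights from $G^{b,b}$ leaves the Busemann function from $\bz$ to $(0,y)$, a sum of $y$ independent $\Exp(1-b)$ variables. Changing the rate of the top weights from $b$ to $a$ therefore gives
\begin{equation}\label{e:rains}
\E e^{(a-b)G^{a,b}}=\Big(\frac ab\Big)^x\Big(\frac{1-b}{1-a}\Big)^y=\exp\int_b^a\Phi,\qquad\Phi(s)=\frac xs+\frac y{1-s}.
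\end{equation}
Note that $\Phi''\ge2y$, and that $\Phi$ is minimised at $\zeta=\rho(x/y)$.

Suppose $x<\theta y$, and put $\sigma=(\rho-\zeta)/2$ and $a=\zeta+\sigma$. If $R(y)<x$, the optimal path for $G^{\rho,\rho}$ ends along the top side. The same is then true for $G^{a,\rho}$, whose top weights are larger, and so $G^{a,\rho}\le G^{a,\zeta}$. By Cauchy--Schwarz and \eqref{e:rains},
\[
\P(R(y)<x)\le\E e^{\frac\sigma2(G^{a,\zeta}-G^{a,\rho})}\le\exp\Big(-\frac12\int_\zeta^a\big(\Phi(s+\sigma)-\Phi(s)\big)\,ds\Big)\le e^{-y\sigma^3/2}.
\]
Exchanging the coordinates bounds $\P(R(y)\ge x)$ for $x>\theta y$ in the same way. Since $\rho'$ is bounded below on bounded sets, for any fixed $K$ we obtain
\begin{equation}\label{e:onerow}
\P(|R(y)-\theta y|\ge h)\le Ce^{-ch^3/y^2},\qquad0<h\le Ky.
\end{equation}

\emph{Step 2: all rows.} We may assume that $h^3/y^2$ is large. Let $t_0\in[y,2y)$ be a power of $2$. Put $t_j=2^{-j}t_0$, $h_j=\frac h8(\frac34)^j$ and $H_j=h_0+\dots+h_j<h/2$, with $H_{-1}=0$. Let $j_*$ be the least $j$ with $\theta t_j\le h/2$. For $j\le j_*$ we have $t_j\ge1$ and $h_j\le Ct_j$.

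For $j\le j_*$ and each odd multiple $t\le t_0$ of $t_j$, start a ray in row $t-t_j$ at abscissa $\lfloor\theta(t-t_j)+H_{j-1}\rfloor$. By \eqref{e:onerow}, each of these rays enters its row $t$ at an abscissa at most $\theta t+H_j$, except on an event of probability
\[
\sum_j2^jC\exp\big(-c(27/16)^jh^3/y^2\big)\le Ce^{-ch^3/y^2}.
\]
Off this event, ordering and induction on $j$ give $R(t)\le\theta t+H_j$ at all multiples $t\le t_0$ of $t_j$. Take $j=j_*$. As $R(t)$ is nondecreasing in $t$, we get $R(t)<\theta t+h$ for all $t\le t_0$. Deviations to the left are handled likewise.
\end{proof}

To prove Proposition \ref{p:tf}, apply the lemma with $h=rw/2$ to the two rays that start in row $-3n$ at offsets closest to $\pm2rw$. With probability at least $1-Ce^{-cr^3}$ they stay in $rw<\pm d<3rw$ throughout the strip. By ordering, every path in the definition of $\TF_r$ lies between them.\qed

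\subsection{Proof of Proposition \ref{p:sep}}
After a translation, and increasing $r$ by one, we may assume $y=0$. The main step is the following lemma.

\begin{lemma}\label{l:three}
Let $1\le r\le n^{0.3}$, and let $x<x'$ be integers with $\ell=x'-x\le w$. Then
\[
\P(|\X_r\cap[x,x']|\ge2)\le Cr^5(\ell/w)^{5/4}+Ce^{-cr^2}.
\]
\end{lemma}

\begin{proof}
We may assume $[x,x']\subset[-rw,rw]$. For ends $u,v$ as in the definition of $\X_r$, the abscissa $\Gamma_{u,v}(0)$ is the unique maximiser of
\[
F_{u,v}(k)=T_{u,(k,-1)}+T_{(k,0),v}.
\]
Put $\theta_\pm=\theta\pm6rw/m$, and let $a_k,A_k,\lambda,\mu$ be as in (B3). Then $\delta=\mu-\lambda$ satisfies $cr\le\delta\sqrt w\le Cr$. Let $\hat a_k,\hat A_k$ be the limits of $T_{z,(k,-1)}-T_{z,(k-1,-1)}$ as $z\to\infty$ in the directions $-(\theta_+,1)$ and $-(\theta_-,1)$, respectively. By rotation, $(\hat a_k,\hat A_k)_k$ has the law of $(a_{1-k},A_{1-k})_k$. It depends only on the rows below $0$, so it is independent of $(a_k,A_k)_k$.

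\emph{Step 1: comparison with random walks.} By Lemma \ref{l:ray}, with probability at least $1-Ce^{-cr^3}$ the $\theta_+$-ray from $(-\lfloor3rw\rfloor,0)$ passes to the right of every admissible $v$, and the $\theta_-$-ray from $(\lfloor3rw\rfloor,0)$ passes to the left. Suppose this happens, and let $|k|\le2rw$. By ordering, the $\theta_+$-ray from $(k-1,0)$ also passes to the right of $v$, so it meets $\Gamma_{(k,0),v}$ at some vertex $z$. Using (B1),
\[
T_{(k-1,0),v}-T_{(k,0),v}\ge T_{(k-1,0),z}-T_{(k,0),z}\ge B^{\theta_+}((k-1,0),z)-B^{\theta_+}((k,0),z)=a_k.
\]
The $\theta_-$-ray from $(k,0)$ gives the upper bound $A_k$ in the same way. Repeating the argument below row $0$, we find that with probability at least $1-Ce^{-cr^3}$,
\begin{equation}\label{e:sand}
\hat a_k-A_k\le F_{u,v}(k)-F_{u,v}(k-1)\le\hat A_k-a_k\qquad\text{for all }u,v\text{ and }|k|\le2rw.
\end{equation}

Define two walks running outwards from the interval,
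\[
S_j=\sum_{x'<k\le x'+j}(\hat a_k-A_k),\qquad S'_j=\sum_{x-j<k\le x}(a_k-\hat A_k),\qquad j\ge0.
\]
Each has i.i.d.\ steps distributed as a difference of independent $\Exp(\mu)$ and $\Exp(\lambda)$ variables. Thus $\E e^{\delta S_1/2}=1-\delta^2/(\mu+\lambda)^2$. By the maximal inequality for supermartingales, with probability at least $1-2e^{-\delta^2w/4}\ge1-2e^{-cr^2}$,
\begin{equation}\label{e:far}
S_j\le0\quad\text{and}\quad S'_j\le0\qquad\text{for all }j\ge w.
\end{equation}
Also $e^{\delta S_j}$ is a martingale, and the overshoot of $S$ above a level is $\Exp(\mu)$. Optional stopping gives the classical formula
\begin{equation}\label{e:sup}
\P\Big(\sup_jS_j\le h\Big)=1-\frac\lambda\mu e^{-\delta h}\le C\delta(1+h),\qquad h\ge0.
\end{equation}

\emph{Step 2: three consequences of having two points.} Put
\[
H=\max_{x\le i\le x'}\sum_{i<k\le x'}(A_k-\hat a_k),\qquad H'=\max_{x\le i\le x'}\sum_{x<k\le i}(\hat A_k-a_k),
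\]
and let $\mathsf D$ be the event that $a_k\ne A_k$ or $\hat a_k\ne\hat A_k$ for some $k\in(x,x']$. Assume \eqref{e:sand} and \eqref{e:far}, and suppose that two of the functions $F_{u,v}$ have different maximisers in $[x,x']$. Their increments then differ at some $k\in(x,x']$, so $\mathsf D$ holds by \eqref{e:sand}. If $F$ is one of the two functions and $i$ is its maximiser, then for $j\le w$,
\[
S_j\le F(x'+j)-F(x')\le F(i)-F(x')\le H,
\]
and similarly $S_j'\le H'$. Together with \eqref{e:far}, this shows that the following event occurs:
\[
\mathsf A=\Big\{\sup_jS_j\le H\Big\}\cap\Big\{\sup_jS'_j\le H'\Big\}\cap\mathsf D.
\]

\emph{Step 3: independence.} In (B3), the block $(a_k,A_k)_{x<k\le x'}$ is a function of $J_{x'+1}$ and $(a_k,I_k)_{x<k\le x'}$. Hence the three blocks
\[
(a_k)_{k\le x},\qquad(a_k,A_k)_{x<k\le x'},\qquad(A_k)_{k>x'}
\]
are independent. By rotation, so are $(\hat A_k)_{k\le x}$, $(\hat a_k,\hat A_k)_{x<k\le x'}$ and $(\hat a_k)_{k>x'}$. Therefore $S$, $S'$ and $(H,H',\mathsf D)$ are independent. By \eqref{e:sup} and H\"older's inequality,
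\[
\P(\mathsf A)\le C\delta^2\,\E\big[(1+H)(1+H')\mathbf 1_{\mathsf D}\big]\le C\delta^2\,\|1+H\|_4\,\|1+H'\|_4\,\P(\mathsf D)^{1/2}.
\]
Both $H$ and $H'$ are maxima of $\ell$-step walks with drift $O(\delta)$. Doob's inequality bounds their $L^4$ norms by $C(\sqrt\ell+\delta\ell)\le Cr\sqrt\ell$.

It remains to bound $\P(\mathsf D)$. If $k$ is the largest index in $(x,x']$ with $a_k\ne A_k$, the recursion in (B3) gives
\[
J_{x'+1}<I_k+\sum_{k<j\le x'}(I_j-a_j).
\]
The maximum of the right side over $k\in(x,x']$ has mean at most $Cr\sqrt\ell$, and is independent of $J_{x'+1}\sim\Exp(\delta)$. The same applies to $\hat a,\hat A$. Hence $\P(\mathsf D)\le C\delta r\sqrt\ell\le Cr^2(\ell/w)^{1/2}$, and
\[
\P(\mathsf A)\le C\,\frac{r^2}w\cdot r^2\ell\cdot r(\ell/w)^{1/4}=Cr^5(\ell/w)^{5/4}.\qedhere
\]
\end{proof}

The set $\X_r$ increases with $r$, so we may apply the lemma with $r(w/\ell)^{1/40}$ in place of $r$. For every interval $Q$ of length at most $\ell$, where $1\le\ell\le w$, this gives
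\begin{equation}\label{e:pair}
\P(|\X_r\cap Q|\ge2)\le Cr^5(\ell/w)^{9/8}.
\end{equation}
Part (i) is trivial for $\ell>w/2$. Otherwise it follows by a union bound over $O(rw/\ell)$ overlapping intervals of length $2\ell$.

For part (ii), let $\ell\in[2,w]$ be a power of $2$. Let $Y_\ell$ count the dyadic blocks of $\ell$ integers that contain at least two points of $\X_r$. The dyadic blocks that meet $\X_r$ form $O(r)$ binary trees, and a binary tree has one more leaf than it has branching vertices. So $|\X_r|\le Cr+\sum_\ell Y_\ell$. We have $Y_\ell\le Crw/\ell$ always, and $\E Y_\ell\le Cr^6(\ell/w)^{1/8}$ by \eqref{e:pair}. Hence
\[
\E Y_\ell^q\le(Crw/\ell)^{1/16}\,\E Y_\ell\le Cr^7(\ell/w)^{1/16}.
\]
The norms $\|Y_\ell\|_q$ therefore sum to at most $Cr^7$.\qed

\subsection{Proof of the upper bounds in Theorems \ref{t:tree} and \ref{t:one}}
The following observation lets us sum over the possible sizes of the transversal fluctuations.

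\begin{lemma}\label{l:holder}
Let $0\le Z\le n^2$ and fix an integer $r_0$. Suppose that for each integer $r\in[r_0,n^{1/5}]$ we have $Z\le Z_r$ on an event $E_r$, where $Z_r\ge0$, $\|Z_r\|_q\le Cr^C$ and $\P(E_r^c)\le Ce^{-cr^3}$. Then $\E Z\le C$.
\end{lemma}

\begin{proof}
Let $r_1=\lfloor n^{1/5}\rfloor$. Considering the first $r$ for which $E_r$ holds, we get
\[
Z\le Z_{r_0}+\sum_{r_0<r\le r_1}Z_r\mathbf 1_{E_{r-1}^c}+n^2\mathbf 1_{E_{r_1}^c}.
\]
Now apply H\"older's inequality to each term.
\end{proof}

\begin{lemma}\label{l:dens}
For every family, $\P(0\in f(\Z))\le C/w$ and $\P(\bz\in\gamma_{\bz})\le C/w$.
\end{lemma}

\begin{proof}
Since $f$ is nondecreasing and unbounded above, translation invariance gives
\[
\P(0\in f(\Z))=\sum_x\P\big(f(x)=0<f(x+1)\big)=\P(f(0)<f(1)).
\]
The number $Z$ of distinct values of $f$ on $[0,w]$ has mean $1+\lfloor w\rfloor\P(f(0)<f(1))$. For $r\ge2$, on $\TF_r$ these values all lie in $\X_{3r}(\theta,m,0)$. Proposition \ref{p:sep}(ii) and Lemma \ref{l:holder} give $\E Z\le C$, which is the first claim.

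If $\gamma_{\bz}$ enters $\bz$ from below, then $f(0)=0$. If it enters from the left, the same holds for the family obtained by exchanging the coordinates. This proves the second claim.
\end{proof}

The second claim, with $p=n_\alpha$, is the upper bound in Theorem \ref{t:one}. For Theorem \ref{t:tree} we use the identity, valid for every $W\subset\Z^2$ by translation invariance,
\begin{equation}\label{e:mt}
\E|\mathcal T^\alpha\cap W|=\sum_{u\in W}\P(-u\in\Gamma^\alpha_{\bz})=\E|\Gamma^\alpha_{\bz}\cap(-W)|.
\end{equation}

\paragraph{\textit{Depth.}}
Put $m=\lfloor\epsilon n/3\rfloor$. If $D^\alpha\ge n$, then $\mathcal T^\alpha$ contains some $u$ with $\phi(u)=-n$. By \eqref{e:mt} and Lemma \ref{l:ray}, the probability that it contains such a $u$ with $u_1>-m$ or $u_2>-m$ is at most $Ce^{-cn}$. Otherwise $\Gamma_u^\alpha$ visits both row $-m$ and column $-m$ before reaching $\bz$. If it enters $\bz$ from below, then $0\in f(\Z)$ for the semi-infinite family with $p=(\lfloor\theta m\rfloor,m)$. Entry from the left is symmetric. Lemma \ref{l:dens} now gives $\P(D^\alpha\ge n)\le C/w$.

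\paragraph{\textit{Volume.}}
By \eqref{e:mt}, the expected number of $u\in\mathcal T^\alpha$ with $\phi(u)>-n$ is exactly $n$. By Markov's inequality,
\[
\P(N^\alpha\ge n^{5/3})\le\P(D^\alpha\ge n)+n/n^{5/3}\le Cn^{-2/3}.
\]
This is the upper bound in (ii) after a change of variable.\qed

\subsection{Proof of the lower bounds in Theorem \ref{t:tree}}
Fix $r$ with $\P(\TF_r)\ge\frac12$, and let
\[
W=\{u:n\le-\phi(u)<2n,\ |d(u)|\le3rw\},\qquad Z=|\mathcal T^\alpha\cap W|.
\]
Then $Z\le|W|\le Cnw$, and $\E Z\ge n/2$ by \eqref{e:mt}. Since $Z>0$ forces $D^\alpha\ge n$, we get $\P(D^\alpha\ge n)\ge c/w$. Moreover, for any $s>0$,
\[
n/2\le\E Z\le snw\,\P(D^\alpha\ge n)+Cnw\,\P(N^\alpha\ge snw).
\]
By the upper bound for the depth, the first term on the right is at most $n/4$ when $s$ is a small constant. Hence $\P(N^\alpha\ge sn^{5/3})\ge cn^{-2/3}$, which gives (ii).\qed

\section{Upper bound for two geodesics through a vertex}\label{s:up}

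\subsection{Local directions of geodesics}
The next lemma bounds the overlap of two geodesics with different directions. It is used again in Section \ref{s:low2}.

\begin{lemma}\label{l:straight}
Fix $\kappa\in(0,\epsilon]$. For every family, the following holds with probability at least $1-Cn^{-10}$. For all $v$ with $\|v\|_\infty\le n^{3/4}$, and all vertices $z\le z'$ of $\gamma_v$ in rows $[-3n,3n]$,
\[
|d(z')-d(z)|\le\kappa(z'_2-z_2)+C\log n.
\]
\end{lemma}

\begin{proof}
Consider the $\theta'$-rays with $\theta'\in\{\theta,\theta\pm\kappa/2\}$ from all points of $[-4n/\epsilon,4n/\epsilon]^2$, and the corresponding backward rays. Apply Lemma \ref{l:ray} with $h=\kappa t/4$ at each height $t\ge C\log n$, and take a union bound. With probability at least $1-Cn^{-10}$, after $t\le7n$ rows each of these rays is within $\kappa t/4+C\log n$ of its own straight line, for all such $t$. We may also assume $\TF_r$ with $r=n^{1/6}$, so that $|d|\le3n^{5/6}$ along each $\gamma_v$ in the strip.

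For a semi-infinite family, $\gamma_v$ continues from $z$ as the $\theta$-ray, and we are done. For a finite family with $z_2\le0$, the end $v+p$ is at least $\epsilon n/2$ rows above $z$. It therefore lies between the $(\theta\pm\kappa/2)$-rays from $z$. By ordering so does $z'$, which gives the bound. If $z_2>0$, argue in the same way with the backward rays from $z'$ and the other end $v-p$.
\end{proof}

\subsection{Proof of the upper bounds in Theorem \ref{t:two}}
Let $\gamma^1,\gamma^2$ be families with $|\theta_1-\theta_2|\ge\epsilon$, and let $Z$ count the lattice points $v\in[0,w]^2$ with $v\in\gamma_v^1\cap\gamma_v^2$. Since $\E Z\ge w^2\,\P(\bz\in\gamma^1_{\bz}\cap\gamma^2_{\bz})$, it suffices to show that $\E Z\le C\log n$.

Let $\mathsf S$ be the event of Lemma \ref{l:straight} for both families, with $\kappa=\epsilon/4$, and put $y=\lfloor\epsilon n/2\rfloor$. Suppose that $\mathsf S$ holds, and that $z\le z'$ both lie on $\gamma_v^1\cap\gamma_v^2$ in rows $[-y,y]$. Subtracting the estimates for the two families gives
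\[
\epsilon(z_2'-z_2)\le\tfrac\epsilon2(z_2'-z_2)+C\log n.
\]
So $z_2'-z_2\le C\log n$, and then also $z_1'-z_1\le C\log n$. Thus the two geodesics share at most $C\log n$ vertices in these rows.

Put $m'=\lfloor\epsilon^3n/8\rfloor$, and let $E_r$ be the event that $\TF_r$ holds for both $\theta_1$ and $\theta_2$. If $r$ exceeds a suitable constant $r_0$, then on $E_r$,
\[
\gamma_v^i(\pm y)\in\X_{3r}(\theta_i,m',\pm y)\qquad\text{for all }v\in[0,w]^2,\ i=1,2.
\]
These four abscissas determine the pieces of $\gamma_v^1$ and $\gamma_v^2$ between rows $-y$ and $y$. Each pair of pieces accounts for at most $C\log n$ of the vertices counted by $Z$. Hence, on $E_r$,
\[
\frac{Z\mathbf 1_{\mathsf S}}{C\log n}\le\prod_{i=1,2}\big|\X_{3r}(\theta_i,m',-y)\big|\,\big|\X_{3r}(\theta_i,m',y)\big|.
\]
For $r\le n^{1/5}$, the four rectangles \eqref{e:rect} are disjoint, because $m'<y$ and $\epsilon y>2m'/\epsilon+6rw$. The four factors are therefore independent, and by Proposition \ref{p:sep}(ii) their product has $L^q$ norm at most $Cr^{28}$. Lemma \ref{l:holder} gives $\E[Z\mathbf 1_{\mathsf S}]\le C\log n$. Finally, $\E[Z\mathbf 1_{\mathsf S^c}]\le Cw^2n^{-10}$.\qed

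\section{Lower bound for one geodesic through a vertex}\label{s:low1}

\subsection{Proof of the lower bound in Theorem \ref{t:one}}
Apply Proposition \ref{p:sign} with $\eta=\frac12$. On its event, let $x$ be the first integer after $x_1$ with $f(x)\le x$. Then $x\le x_2$ and $f(x)\ge f(x-1)>x-1$, so $f(x)=x$. Hence
\[
\tfrac12\le\sum_{|x|\le Lw}\P(f(x)=x)\le(2Lw+1)\,\P(\bz\in\gamma_{\bz}).
\]
Taking the semi-infinite family with $p=n_\alpha$ completes the proof.\qed

\subsection{Proof of Proposition \ref{p:sign}}
For a semi-infinite family we use the following consequence of (B1). Among the paths from $(x,0)-p$ that end on entering row $0$, at a variable point $(k,0)$, the initial piece of $\gamma_{(x,0)}$ is the unique maximiser of
\begin{equation}\label{e:var}
(\text{weight of the path below row }0)+B^\theta((k,0),(x,0)).
\end{equation}
The second term is a signed sum of the horizontal increments on row $0$ between $k$ and $x$. These are i.i.d.\ $\Exp(\rho(\theta))$ and independent of the weights below row $0$.

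\emph{Step 1: both signs have positive probability.} We claim that $\P(f(0)\ge0)$ and $\P(f(0)\le0)$ are bounded away from zero. For a finite family, the law of $\gamma_{\bz}$ is invariant under $z\mapsto-z$. So it passes strictly to the right of $\bz$, or strictly to the left, with probability $\frac12(1-\P(\bz\in\gamma_{\bz}))$ each. The claim follows from Lemma \ref{l:dens}.

For a semi-infinite family we use a change of measure, as in \cite{BS10,SS20}. Let $\theta'=\theta+rn^{-1/3}$, and let $\P'$ be the law under which the increments in \eqref{e:var} have rate $\rho(\theta')$. For $x=0$, the maximising $k$ under $\P'$ is distributed as $R^{\theta'}_{-p}(0)$. By Lemma \ref{l:ray}, we can fix $r$ so large that it lies in $[0,3rw]$ with probability at least $\frac12$.

For a constant $K\ge3r$, let $E$ be the event that the maximum of \eqref{e:var} over $|k|\le Kw$ is attained at some $k\ge0$. Then $\P'(E)\ge\frac12$. The event $E$ involves at most $2Kw$ increments. The likelihood ratio of each has second moment
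\[
\frac{\rho(\theta')^2}{\rho(\theta)\,(2\rho(\theta')-\rho(\theta))}\le1+\frac{Cr^2}w.
\]
Cauchy--Schwarz gives $\P(E)\ge\frac14e^{-Cr^2K}$. By Lemma \ref{l:ray},
\[
\P(f(0)\ge0)\ge\P(E)-\P(|f(0)|>Kw)\ge\tfrac14e^{-Cr^2K}-Ce^{-cK^3}.
\]
This is a positive constant once $K$ is fixed and large. Taking $\theta'=\theta-rn^{-1/3}$ treats the other sign, and the claim is proved.

By Lemma \ref{l:dens} and translation invariance, $\P(f(0)=k)\le C/w$ for every $k$. So, for either type of family, there are constants $s,c_0>0$ with
\begin{equation}\label{e:both}
\P(f(0)\ge sw)\ge c_0,\qquad\P(f(0)\le-sw)\ge c_0.
\end{equation}

\emph{Step 2: independent trials.} For a new constant $r\ge1$, put $\xi_j=j\lceil7rw\rceil$. The tubes $\{z:|d(z)-\xi_j|\le3rw\}$ are disjoint. Define $\tilde f_j$ in the same way as $f(\xi_j)$, but maximising only over paths in the $j$th tube. In the semi-infinite case, the quantity maximised is \eqref{e:var}. Different tubes involve disjoint sets of independent variables, so the $\tilde f_j-\xi_j$ are i.i.d. By Proposition \ref{p:tf},
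\[
\beta:=\P(\tilde f_j\ne f(\xi_j))\le Ce^{-cr^3}.
\]
By \eqref{e:both}, the probability that no $j\in[-K,-1]$ satisfies $f(\xi_j)\ge\xi_j+sw$ is at most $(1-c_0+\beta)^K+K\beta$. The same bound holds for the probability that no $j\in[1,K]$ satisfies $f(\xi_j)\le\xi_j-sw$. Choose $K$ with $(1-c_0/2)^K\le\eta/4$, and then $r$ with $\beta\le\min(c_0/2,\eta/(4K))$. The proposition follows with $L=8rK$.\qed

\section{Lower bound for two geodesics through a vertex}\label{s:low2}

\subsection{Proof of the lower bounds in Theorem \ref{t:two}}
Let $\gamma^1,\gamma^2$ be families with $|\theta_1-\theta_2|\ge\epsilon$. Apply Proposition \ref{p:path} to each, with $\eta=\frac14$, a common $L\ge1$, and $M=3L/\epsilon$. With probability at least $\frac12$, both paths exist. In rows $\pm\lceil Mw\rceil$, the lines $z_1=\theta_1z_2$ and $z_1=\theta_2z_2$ are at least $3Lw$ apart, and in opposite orders. Each path stays within $Lw$ of its line, so the paths share a vertex $v$. This vertex satisfies $v\in\gamma_v^1\cap\gamma_v^2$ and $\|v\|_\infty\le Cw$. Summing over $v$, we get
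\[
\tfrac12\le Cw^2\,\P(\bz\in\gamma^1_{\bz}\cap\gamma^2_{\bz}).
\]
This proves both (i) and (ii).\qed

\subsection{Proof of Proposition \ref{p:path}}
We find two geodesics of the family that start on either side of a fixed point and coincide near row $0$. Every geodesic trapped between them must then follow their common piece.

Let $y=\lceil Mw\rceil$, and let $L_0,s_0$ be given by Proposition \ref{p:sign} for $\eta/4$. Fix $r\ge L_0+1$ with $\P(\TF_r^c)\le\eta/4$. On $\TF_r$, the abscissas $\gamma_{(x,0)}(\pm y)$ with $|x|\le L_0w$ lie in $\X_{3r}(\theta,\lfloor m/2\rfloor,\pm y)$. By Proposition \ref{p:sep}(i), we can fix $s\le\min(s_0,1)$ so that, with probability at least $1-\eta/4$, each of these two sets has all its gaps larger than $3h$, where $h=\lfloor sw\rfloor$. Finally, apply Lemma \ref{l:straight} with $\kappa=\min(\epsilon,s/(20M))$. For large $n$, the following then hold together with probability at least $1-\eta$.
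\begin{enumerate}[label=(\alph*)]
\item There are $-L_0w\le x_1<x_2\le L_0w$ with $f(x_1)\ge x_1+h$ and $f(x_2)\le x_2-h$.
\item Two geodesics $\gamma_{(x,0)}$ with $|x|\le L_0w$ enter row $y$ either at the same point or more than $3h$ apart. The same holds for row $-y$.
\item Along each $\gamma_v$ with $\|v\|_\infty\le n^{3/4}$, the offset $d$ differs by at most $h/4$ between vertices of the strip $|z_2|\le3n$ that are at most $2y$ rows apart.
\end{enumerate}

Let $t$ be the first integer after $x_1$ with $f(t)\le t-h$. By (a) and monotonicity, $x_1+2h\le t\le x_2$ and $f(t)=t-h$. By minimality, $f(t-2h)>t-3h$. Put $x=t-h$ and $\gamma^\pm=\gamma_{(x\pm h,0)}$. We have shown that
\[
x-2h<\gamma^-(0)\le\gamma^+(0)=x.
\]
By (c), $\gamma^-$ and $\gamma^+$ enter each of the rows $\pm y$ less than $3h$ apart. By (b), they enter these rows at the same points. So they share a piece $\pi$ from row $-y$ to row $y$. It contains $(x,0)$, and (c) gives $|d(v)-x|\le h/4$ for all $v\in\pi$. In particular $|d|\le(L_0+1)w$ on $\pi$, and $\|v\|_\infty\le Cw\le n^{3/4}$.

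Fix $v\in\pi$. The three geodesics $\gamma^-,\gamma_v,\gamma^+$ all start at most $2y$ rows below row $-m+y$. By (c), their vertices in that row have offsets within $h/4$ of
\[
x-h-d(p),\qquad d(v)-d(p),\qquad x+h-d(p),
\]
respectively. As $|d(v)-x|\le h/4$, they appear in this order. For a finite family the same holds in row $m-y$, by applying (c) from the upper ends. By ordering, $\gamma_v$ lies between $\gamma^-$ and $\gamma^+$ from row $-y$ to row $y$. Hence $\gamma_v$ contains $\pi$, and in particular $v\in\gamma_v$. This proves the proposition with $L=L_0+1$.\qed

\end{document}
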